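\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\bd}{\mathrm{BD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\sV}{\mathbf{V}}
\newcommand{\sE}{\mathbf{E}}
\newcommand{\sF}{\mathbf{F}}
\newcommand{\uX}{\underline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{A short proof of the convergence to Brownian disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

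\begin{abstract}
We give a short proof of the theorem of Bettinelli and Miermont that large random quadrangulations with a boundary, and more generally regular critical Boltzmann bipartite maps with a boundary, converge after rescaling to Brownian disks. Away from the boundary, a subsequential limit is covered by countably many sets on which its metric is the expected one. Countable subadditivity of Lebesgue measure along a geodesic then identifies the metric everywhere. The proof uses neither the scaling limit of slices, nor the topology of the limit, nor the classification of its geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Le Gall \cite{LG13} and Miermont \cite{Mie13} proved that large uniform quadrangulations of the sphere have a scaling limit, the Brownian map. For quadrangulations with a macroscopic boundary, Bettinelli \cite{Bet15} obtained limits along subsequences and showed that they are topological disks. Bettinelli and Miermont \cite{BM17} then proved that there is only one limit, the Brownian disk.

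Their theorem underlies the later results on simple boundaries \cite{GM19,BCFS}, on prescribed face degrees \cite{Mar22} and on general orientable surfaces \cite{BM22}. These works take it as an input, and we know of no proof other than the original one. The purpose of this paper is to give a shorter proof with fewer prerequisites.

\subsection{Quadrangulations with a boundary}

All maps are plane and rooted. The face containing the root is the \emph{external face}, its vertices and edges form the \emph{boundary}, and its degree is the \emph{perimeter}. The boundary need not be simple. The other faces are \emph{internal}; if they all have degree~$4$, the map is a \emph{quadrangulation with a boundary}. For a map $M$ and $c>0$, we write $cM$ for the vertex set of $M$ equipped with $c$ times the graph distance $d_M$.

\begin{thm}[{\cite[Theorem 1]{BM17}}]\label{main}
Let $L\in[0,\infty)$ and let $l_n$ be positive integers with $l_n/\sqrt{2n}\to L$. Let $Q_n$ be a uniform quadrangulation with a boundary, with $n$ internal faces and perimeter $2l_n$. Then
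\[
\Big(\frac{9}{8n}\Big)^{1/4}Q_n\xrightarrow[n\to\infty]{(d)}\bd_L
\]
for the Gromov--Hausdorff topology. Here $\bd_0$ is the Brownian map and, for $L>0$, $\bd_L$ is the Brownian disk defined in Section~\ref{secdef}.
\end{thm}

The case $L=0$ is the earlier result \cite[Theorem 4]{Bet15}, which \cite{BM17} also quotes. We assume $L>0$ from now on.

The task is to show that every subsequential limit $D$ of the graph distances equals an explicit pseudo-metric $D^*$, knowing that $D\le D^*$. The map $Q_n$ is coded by a forest. In \cite{BM17}, it is cut into one \emph{slice} per tree and the scaling limit of a slice is determined. A typical geodesic is then cut into finitely many pieces lying in slices, by means of the description and uniqueness of geodesics obtained in \cite{Bet16}.

We do not cut the map, and we never ask in which order a geodesic visits the trees. Call a set \emph{exact} if $D$ and $D^*$ agree on it. Each tree carries two curves, its seams, which are exact because of the labels alone. Every other point of the tree has an exact neighborhood, by comparison with the Brownian map coded by that tree. So a geodesic that avoids the boundary is covered by countably many exact sets. Along it, the $D^*$-distance from the starting point is continuous, and is $1$-Lipschitz on each of countably many closed sets covering the time interval. Such a function is $1$-Lipschitz, which gives $D^*\le D$.

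\subsection{Boltzmann maps}\label{secboltz}

Let $q=(q_1,q_2,\ldots)$ be non-negative numbers with $q_k>0$ for some $k\ge2$. The weight of a bipartite map is the product of $q_{\deg(f)/2}$ over its internal faces $f$. Put $f_q(x)=\sum_{k\ge1}\binom{2k-1}{k}q_kx^{k-1}$. Following \cite{MM07}, $q$ is \emph{regular critical} if there is $z>1$ such that
\[
f_q(z)=1-1/z,\qquad z^2f_q'(z)=1,\qquad f_q(z+\eps)<\infty\ \text{ for some }\eps>0.
\]
In this case, set $\rho_q=2+z^3f_q''(z)$ and
\[
\sigma_\sV^2=\rho_q,\qquad \sigma_\sE^2=\rho_q/z,\qquad \sigma_\sF^2=\rho_q/(z-1).
\]
For $\sS=\sV,\sE,\sF$, let $\mathbf B^\sS_{l,n}$ be the set of bipartite maps of perimeter $2l$ having respectively $n+1$ vertices, $n$ edges, or $n$ internal faces. When this set has positive total weight, let $M^\sS_{l,n}$ be an element of it chosen proportionally to its weight.

\begin{thm}[{\cite[Theorem 5]{BM17}}]\label{univ}
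Let $q$ be regular critical, $\sS\in\{\sV,\sE,\sF\}$ and $L>0$. Along any sequence of pairs $(l,n)$ for which $\mathbf B^\sS_{l,n}$ has positive weight, $n\to\infty$ and $l\sim L\sigma_\sS\sqrt n$, we have
\[
\Big(\frac{9}{4\sigma_\sS^2\,n}\Big)^{1/4}M^\sS_{l,n}\xrightarrow{(d)}\bd_L
\]
for the Gromov--Hausdorff topology.
\end{thm}

\subsection{Comments and plan of the paper}

The limit theorems that we quote are stated as Theorems~\ref{sphere}, \ref{forest} and~\ref{degrees}. The first collects basic results on the Brownian map, all of which are also inputs of \cite{BM17}. The other two are invariance principles for labeled forests, and Theorem~\ref{degrees} serves only for Theorem~\ref{univ}. For $L>0$, we quote nothing about the limiting metric of maps with a boundary.

Two ideas come from \cite{BM17}: using the Brownian map tree by tree, and re-pointing the map to keep a typical geodesic off the boundary. Lemma~\ref{local} is a variant of the local comparison between a slice and the Brownian map in \cite[Section 4.3]{BM17}, made directly in the disk. Lemmas~\ref{floor} and~\ref{zero} are special cases of results of Bettinelli \cite{Bet15}, for which we include short proofs. The crossing argument in the second one is of the type used by Le Gall in \cite{LG10}. The fact about Lipschitz functions mentioned above is classical; its use in place of the gluing of slices is the main simplification. The passage from Theorem~\ref{main} to Theorem~\ref{univ} is not new: it is Le Gall's re-rooting argument \cite[Section 8]{LG13}, applied as in \cite{BM17}, with the conditioning on face degrees used by Marzouk \cite{Mar22}.

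Section~\ref{secdef} defines the limit and Section~\ref{secbij} recalls the encoding. Theorem~\ref{main} is proved in Section~\ref{secproof} and Theorem~\ref{univ} in Section~\ref{secuniv}.

\section{Definition of the limit}\label{secdef}

\subsection{The labeled continuum forest}\label{seccont}

Let $(X_s)_{0\le s\le1}$ be a standard Brownian motion conditioned to hit $-L$ for the first time at time~$1$, and let $\uX_s=\min_{[0,s]}X$. The \emph{floor} is the compact set
\[
\partial=\{s\in[0,1]:X_s=\uX_s\}.
\]
An \emph{excursion interval} is the closure $I=[a,b]$ of a component of $[0,1]\setminus\partial$, and its \emph{position} is $-X_a\in(0,L)$. The excursions of $X-\uX$, indexed by their positions, form It\^o's Poisson process on $[0,L]$ conditioned to have total duration~$1$. We use the following standard facts.
\begin{itemize}
\item[(a)] Almost surely, $\partial$ has zero Lebesgue measure and the local minima of $X$ are distinct. The excursion intervals have distinct lengths, and they are the maximal nontrivial intervals on which $\uX$ is constant.
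\item[(b)] Given the excursions ranked by duration, their positions are independent and uniform on $[0,L]$. The law of the excursion process restricted to $[0,L/2]$ is absolutely continuous with respect to the unconditioned one.
\end{itemize}

Given $X$, let $Z^0$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}(X-\uX)$ for $s\le t$. Let $\beta$ be $\sqrt3$ times an independent standard Brownian bridge of duration $L$. The \emph{label process} is
\[
Z_s=Z^0_s+\beta_{-\uX_s},\qquad 0\le s\le 1.
\]
The process $Z^0$ vanishes on $\partial$. Since $Z_0=Z_1$, we may view $Z$ as a function on the circle $\R/\Z$.

\subsection{The metric}

For $0\le s\le t\le1$, define the symmetric functions
\begin{align*}
d_X(s,t)&=X_s+X_t-2\min_{[s,t]}X,\\
d_Z(s,t)&=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).
\end{align*}
A \emph{chain} from $s$ to $t$ is a sequence $s=s_1,t_1,\ldots,s_k,t_k=t$ with $d_X(t_j,s_{j+1})=0$ for $j<k$. Set
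\begin{equation}\label{dstar}
D^*(s,t)=\inf\sum_{j=1}^kd_Z(s_j,t_j),
\end{equation}
the infimum being over all chains from $s$ to $t$. This is the largest pseudo-metric that is bounded by $d_Z$ and vanishes on $\{d_X=0\}$. It is continuous because $D^*\le d_Z$. The \emph{Brownian disk} $\bd_L$ is the quotient $[0,1]/\{D^*=0\}$ with the metric $D^*$.

Replacing $X$ by a normalized Brownian excursion $\ee$, and $\beta$ by $0$, gives a label process $Z^\ee$ and a pseudo-metric $D^\ee$. The corresponding quotient is the \emph{Brownian map}.

The same construction can be made inside an excursion interval $I=[a,b]$. Define $d_Z^I$ on $I^2$ like $d_Z$, with $[a,s]\cup[t,b]$ in place of $[0,s]\cup[t,1]$. Define $D^I$ by \eqref{dstar}, using $d_Z^I$ and chains in $I$.

\section{Encoding by labeled forests}\label{secbij}

\subsection{The bijections}\label{secenc}

A \emph{well-labeled tree} is a rooted plane tree with integer labels $\ell$ on its vertices that vary by at most~$1$ along each edge. Consider a sequence of $l$ such trees with $n$ edges in total, whose roots satisfy $\ell(\rho_1)=0$ and $\ell(\rho_{i+1})\ge\ell(\rho_i)-1$, where $\rho_{l+1}=\rho_1$. Follow the contours of the trees one after the other. A tree with $k$ edges contributes $2k+1$ \emph{corners}, the first and the last being at its root. Number the corners $0,\ldots,N-1$, where $N=2n+l$, and call $j/N$ the \emph{time} of the corner $j$.

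Let $v_j$ be the vertex at the corner $j$ and $\ell(j)$ its label. Let $C(j)$ be the height of $v_j$ minus the number of trees preceding its own. Put $v_N=v_0$, $\ell(N)=\ell(0)$ and $C(N)=-l$. Neither $C$ nor $\ell$ has a step smaller than $-1$, and for $i\le j<N$,
\begin{equation}\label{same}
v_i=v_j\iff C(i)=C(j)=\min_{[i,j]}C.
\end{equation}

The \emph{successor} of a corner $j$ is the next corner in cyclic order with a smaller label, which is necessarily $\ell(j)-1$. Join every corner to its successor, join the corners of minimal label to a new vertex $v_*$, and erase the edges of the trees. The result $Q$ is a quadrangulation with a boundary, with $n$ internal faces and perimeter $2l$, pointed at $v_*$. With one more integer recording the position of the root, which plays no role here, this is a bijection \cite{BDG04}, \cite[Section 2]{Bet15}. The vertices $\rho_1,\ldots,\rho_l$ appear in this order along the boundary, and
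\begin{equation}\label{gaps}
\text{the boundary path from $\rho_i$ to $\rho_{i+1}$ has $\ell(\rho_{i+1})-\ell(\rho_i)+2$ edges.}
\end{equation}

Give $v_*$ the label $\min\ell-1$. Labels then vary by $1$ along each edge of $Q$, so the iterated successors of a corner trace a geodesic to $v_*$, and
\begin{equation}\label{tostar}
d_Q(v_j,v_*)=\ell(j)-\min\ell+1.
\end{equation}
Following two such geodesics until they meet, we get, for $i\le j$,
\begin{equation}\label{bounds}
|\ell(i)-\ell(j)|\le d_Q(v_i,v_j)\le\ell(i)+\ell(j)+2-2\max\Big(\min_{[i,j]}\ell,\ \min_{[0,i]\cup[j,N]}\ell\Big).
\end{equation}

The same rule applies to a single well-labeled tree $\bt$, once its first and last corners are identified. It yields the Cori--Vauquelin--Schaeffer quadrangulation $\bq(\bt)$ of the sphere \cite{Sch98}.

\subsection{Known scaling limits}

With $\kappa_n=(9/8n)^{1/4}$, put
\begin{equation}\label{resc}
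X_n(j/N)=\frac{C(j)}{\sqrt{2n}},\qquad Z_n(j/N)=\kappa_n\ell(j),\qquad D_n(i/N,j/N)=\kappa_nd_Q(v_i,v_j),
\end{equation}
and interpolate linearly in each variable. An \emph{increase time} of a function $f$ is a time $t$ such that $f\ge f(t)$ on some nontrivial interval having $t$ as an endpoint.

\begin{known}\label{sphere}
\begin{itemize}
\item[\rm(i)] {\rm\cite{LG13,Mie13}} Let $\bt$ be a uniform well-labeled tree with $n$ edges and root label~$0$. The triple \eqref{resc}, formed with $N=2n$ and $Q=\bq(\bt)$, converges in distribution to $(\ee,Z^\ee,D^\ee)$ for the uniform topology.
\item[\rm(ii)] {\rm\cite{LG07}} Almost surely, $D^\ee(s,t)=0$ only if $d_\ee(s,t)=0$ or $d_{Z^\ee}(s,t)=0$.
\item[\rm(iii)] {\rm\cite[Lemma 3.2]{LGP08}} Almost surely, $\ee$ and $Z^\ee$ have no common increase time in $[0,1]$.
\end{itemize}
\end{known}

From now on, \eqref{resc} refers to the map $Q_n$ of Theorem~\ref{main}, pointed at a uniform vertex $v_*$. The number of vertices is always $n+l_n+1$, so the pointed map is uniform. In particular, given their sizes, the trees of its forest are uniform well-labeled trees, up to a shift of the labels in each tree.

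\begin{known}[{\cite[Section 3]{Bet15}}]\label{forest}
The pair $(X_n,Z_n)$ converges in distribution to $(X,Z)$ for the uniform topology.
\end{known}

\section{Proof of Theorem~\ref{main}}\label{secproof}

\subsection{Limits along a subsequence}

We start with the usual compactness argument of \cite{LG07}.

\begin{lmm}\label{tight}
Every subsequence has a further subsequence along which, in a suitable coupling, $(X_n,Z_n,D_n)$ converges uniformly to a triple $(X,Z,D)$, almost surely. The function $D$ is a continuous pseudo-metric and
\begin{equation}\label{sandwich}
|Z_s-Z_t|\le D(s,t)\le D^*(s,t),\qquad s,t\in[0,1].
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{bounds} and the triangle inequality, the modulus of continuity of $D_n$ is controlled by that of $Z_n$, up to $O(\kappa_n)$. This gives tightness, and Skorokhod's theorem gives the coupling. In the limit, \eqref{bounds} becomes $|Z_s-Z_t|\le D(s,t)\le d_Z(s,t)$.

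It remains to show that $d_X(s,t)=0$ implies $D(s,t)=0$. As the local minima of $X$ are distinct, we may assume that $s<t$ and $X>X_s=X_t$ on $(s,t)$. Fix a small $\eta>0$ and let $\lambda$ be the minimum of $C$ over the corners with time in $[s+\eta,t-\eta]$. Let $i$ be the last corner before these with $C(i)<\lambda$, and $j$ the first corner after $i$ with $C(j)\le C(i)$. Then $v_i=v_j$ by \eqref{same}. For large $n$, the times of $i$ and $j$ lie in $[s,s+\eta]$ and $[t-\eta,t]$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

We fix such a subsequence and coupling, and aim to prove that $D=D^*$. The statements below hold almost surely.

Let $I=[a,b]$ be the $i$-th longest excursion interval and $\bt_n^I$ the $i$-th largest tree, ties being broken by order of appearance. By fact~(a), the times of the first and last corners of $\bt^I_n$ tend to $a$ and~$b$. Hence its rescaled contour and label functions converge almost surely to the restrictions of $X-X_a$ and $Z-Z_a$ to $I$. Given its size, this tree is uniform. So Theorem~\ref{sphere} applies to these restrictions and to $D^I$, up to scaling.

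Now, if $\xi_n\to\xi$ almost surely and $(\xi_n,\eta_n)\to(\xi,\Phi(\xi))$ in distribution with $\Phi$ measurable, then $\eta_n\to\Phi(\xi)$ in probability. Indeed, every limit in distribution of $(\xi,\xi_n,\eta_n)$ has the form $(\xi,\xi,\Phi(\xi))$. After a diagonal extraction, we may therefore assume that, for every $I$,
\begin{equation}\label{treeconv}
\kappa_n\,d_{\bq(\bt_n^I)}(v_{i_n},v_{j_n})\longrightarrow D^I(s,t)
\end{equation}
whenever $i_n$, $j_n$ are corners of $\bt_n^I$ whose times tend to $s$, $t$.

\subsection{Local comparison with Brownian maps}

The two \emph{seams} of an excursion interval $I=[a,b]$ are the compact sets
\[
\Sigma_I^-=\Big\{s\in I:Z_s=\min_{[a,s]}Z\Big\},\qquad
\Sigma_I^+=\Big\{s\in I:Z_s=\min_{[s,b]}Z\Big\}.
\]
Their union $\Sigma_I$ contains $a$ and $b$, and its other elements are increase times of $Z$. So Theorem~\ref{sphere}(iii) shows that
\begin{equation}\label{skeleton}
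\text{if $w\in(a,b)$ and $d_X(w,w')=0$ for some $w'\ne w$, then $w\notin\Sigma_I$.}
\end{equation}
For $s\in I$, let $r(s)=\min\{D^I(s,w):w\in\Sigma_I\}$.

\begin{lmm}\label{local}
Let $s\in I\setminus\Sigma_I$. Then $r(s)>0$. Moreover, if $t\in[0,1]$ and $D(s,t)<r(s)$, then $t\in I\setminus\Sigma_I$ and $D(s,t)=D^*(s,t)$.
\end{lmm}

\begin{proof}
There are $u<s<u'$ in $I$ with $Z_u,Z_{u'}<Z_s$. Suppose that $D^I(s,w)=0$ with $w\ne s$, and apply Theorem~\ref{sphere}(ii). If $d_Z^I(s,w)=0$, then $u<w<u'$ and $Z_w=Z_s$, so $w\notin\Sigma_I$. If $d_X(s,w)=0$, then $w\notin\Sigma_I$ by \eqref{skeleton}. Thus $r(s)>0$ by compactness.

Let now $D(s,t)<r(s)$. By \eqref{sandwich}, it suffices to prove that $t\in I$ and
\begin{equation}\label{two}
D^*(s,t)\le D^I(s,t)\le D(s,t).
\end{equation}

Call a corner $j$ of $\bt_n^I$ \emph{enclosed} if this tree has corners of smaller label both before and after $j$. The successor of $j$, and all corners whose successor is $j$, are then found between these two corners, and they are the same in $Q_n$ and in $\bq(\bt_n^I)$. Let $S_n$ be the set of vertices of $\bt_n^I$ having a corner that is not enclosed. It follows that a path of $Q_n$ started in $\bt_n^I$ remains in this tree, and is a path of $\bq(\bt_n^I)$, until it first reaches $S_n$.

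The times of non-enclosed corners can accumulate only on $\Sigma_I$. By \eqref{treeconv}, the rescaled distance in $\bq(\bt_n^I)$ from $v_{\lfloor Ns\rfloor}$ to $S_n$ is therefore at least $r(s)-o(1)$. For large $n$, a geodesic of $Q_n$ from $v_{\lfloor Ns\rfloor}$ to $v_{\lfloor Nt\rfloor}$ is too short to reach $S_n$. This gives $t\in I$ and the second inequality in \eqref{two}.

For the first one, take any chain in $I$ from $s$ to $t$ with $\sum_jd_Z^I(s_j,t_j)<r(s)$. Suppose that $d_Z^I(s_j,t_j)<d_Z(s_j,t_j)$ for some $j$. Then the maximum defining $d_Z^I(s_j,t_j)$ is attained on the arc through the endpoints of $I$. This arc contains one of the segments $[a,s_j]$, $[s_j,b]$. A minimizer $w$ of $Z$ on that segment belongs to $\Sigma_I$, and
\[
d_Z^I(s_j,w)\le Z_{s_j}-Z_w\le d_Z^I(s_j,t_j).
\]
Ending the chain with $s_j,w$ gives $D^I(s,w)<r(s)$, which is absurd. Hence $D^*(s,t)\le\sum_jd_Z(s_j,t_j)\le\sum_jd^I_Z(s_j,t_j)$, and we take the infimum over such chains.
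\end{proof}

Say that $E\subseteq[0,1]$ is \emph{exact} if $D=D^*$ on $E\times E$.

\begin{crl}\label{cover}
The set $[0,1]\setminus\partial$ is covered by countably many compact exact sets.
\end{crl}

\begin{proof}
If $s$ and $t$ lie on the same seam, then $d_Z(s,t)=|Z_s-Z_t|$. So each seam is exact by \eqref{sandwich}. By Lemma~\ref{local} and the continuity of $r$ and $D$, every $s\in I\setminus\Sigma_I$ lies in an exact closed interval with rational endpoints.
\end{proof}

\subsection{Keeping away from the boundary}

In this subsection, $Z$ is viewed on the circle.

\begin{lmm}\label{floor}
No point of $\partial$ is an increase time of $Z$.
\end{lmm}

\begin{proof}
Let $H_y=-\min_IZ^0$ if $y$ is the position of an excursion interval $I$, and $H_y=0$ for the other $y\in[0,L]$. Thus $\beta_y-H_y$ is the smallest label at position $y$. By fact~(b), the law of $(\beta,H)$, with $\beta$ taken up to an additive constant, is invariant under rotations and reflections of $\R/L\Z$.

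Suppose that $t\in\partial\setminus\{0\}$ and $Z\ge Z_t$ on a left neighborhood of $t$; the other side is symmetric. By Theorem~\ref{sphere}(iii), $t$ is not the right endpoint of an excursion interval. Setting $y=-X_t$, we deduce from fact~(a) that, for some $y_0<y$,
\begin{equation}\label{bad}
\beta_x-H_x\ge\beta_y\quad\text{for all }x\in[y_0,y).
\end{equation}
Since $\beta$ is nowhere constant, we may take $y_0$ rational, with $y-y_0<L/2$ and $\beta_{y_0}-c\ge\beta_y$ for some rational $c>0$. We must show that, for fixed $y_0$ and $c$, there is almost surely no such $y$.

By rotation, take $y_0=0$. By absolute continuity on $[0,L/2]$, we may replace $\beta$ by $\sqrt3$ times a Brownian motion, and the labeled excursions by an independent Poisson process. Its intensity is $2\,\mathrm dy\otimes\mathbb N_0$, where the excursion measure $\mathbb N_0$ of the Brownian snake satisfies $\mathbb N_0(\min Z^0<-h)=3/(2h^2)$ \cite[Section 2]{LGW06}. So the points $(y,H_y)$ with $H_y>0$ have intensity $\mathrm dy\,6h^{-3}\mathrm dh$. Let
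\[
R_y=\beta_y-\min\Big(-c,\ \inf_{x\le y}(\beta_x-H_x)\Big).
\]
A point $y$ as in \eqref{bad} would satisfy $R_{y-}=0$, so it is enough to prove that $\inf_{[0,L]}R>0$.

Let $\eps<\min(c,1)$ and $\tau=\inf\{y:R_y\le\eps\}$. Up to time $\tau$, the process $R$ starts from $c$, moves like $\beta$, and jumps up to $H_y$ whenever $H_y>R_{y-}$. These jumps occur at a bounded rate. By It\^o's formula, the drift of $\log R$ when $R=x$ is
\[
-\frac{3}{2x^2}+\int_x^\infty\log(h/x)\,\frac{6\,\mathrm dh}{h^3}=0.
\]
Thus $(\log R_{y\wedge\tau})_{y\le L}$ is a local martingale. It lies between $\log\eps$ and the integrable variable $K=\log^+(c+2\sup_{[0,L]}|\beta|+\sup_{[0,L]}H)$, so it is a martingale. Therefore
\[
\log c\le\P(\tau\le L)\log\eps+\E[K],
\]
and $\P(\tau\le L)\to0$ as $\eps\to0$.
\end{proof}

The vanishing of the drift reflects the criticality of the factor $\sqrt3$, observed in \cite{Bet15} by means of Shepp's covering theorem. See \cite{BMR16} for a discrete counterpart.

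\begin{lmm}\label{zero}
If $s\notin\partial$ and $D(s,t)=0$, then $t\notin\partial$ and $D^*(s,t)=0$.
\end{lmm}

\begin{proof}
By \eqref{sandwich}, $Z_s$ and $Z_t$ have a common value $\lambda$. Let $J$ be the connected component of $s$ in the subset $\{Z\ge\lambda\}$ of the circle. Every point of $J\setminus\{s\}$ with label $\lambda$ is at $d_Z$-distance $0$ from $s$. It is also an increase time of $Z$, so it is not in $\partial$ by Lemma~\ref{floor}. This settles the case $t\in J$.

If $t\notin J$, then $J$ is disjoint from the compact set $\{t\}\cup(\partial\cap\{Z=\lambda\})$. Enlarge $J$ to an open arc $O$ that is still disjoint from this set and whose endpoints $u$, $u'$ satisfy $Z_u,Z_{u'}<\lambda$. Take a geodesic of $Q_n$ from $v_{\lfloor Ns\rfloor}$ to $v_{\lfloor Nt\rfloor}$. Its rescaled length tends to $0$. So, for large $n$, all its labels exceed those of the corners $\lfloor Nu\rfloor$ and $\lfloor Nu'\rfloor$; in particular, it avoids $v_*$.

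These two corners split the others into two arcs, one containing $\lfloor Ns\rfloor$ and the other $\lfloor Nt\rfloor$. By the definition of successors, no edge of the geodesic joins corners of different arcs. Hence one of its vertices has a corner in each arc. Using \eqref{same} and passing to a subsequential limit, we find $w\in\overline O$ and $w'\notin O$ with $d_X(w,w')=0$ and $D(w,s)=0$.

Since $Z_w=\lambda$, we have $w\in O$, so $w\ne w'$ and $w\notin\partial$. By \eqref{skeleton}, $w\in I\setminus\Sigma_I$ for some $I$. As $D(w,s)=D(w,t)=0$, Lemma~\ref{local} gives $t\in I\setminus\Sigma_I$ and $D^*(w,s)=D^*(w,t)=0$.
\end{proof}

Let $U$, $V$ be uniform on $[0,1]$, independent of each other and of everything else. Rank the vertices of the forest from $0$ to $n+l_n-1$ in order of first visit. Let $u_n$ and $u_n'$ have ranks $\lfloor(n+l_n)U\rfloor$ and $\lfloor(n+l_n)V\rfloor$. A vertex of rank $k$ and height $h$ in the $(p+1)$-th tree has first corner $2k-h-p=2k+O(\sqrt n)$. So $u_n$ and $u_n'$ have corners whose times tend to $U$ and $V$.

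Given $Q_n$, the law of $(v_*,u_n,u_n')$ is within $2/n$ in total variation of the law of three independent uniform vertices. Consequently,
\begin{equation}\label{swap}
\begin{array}{c}
\text{the total variation distance between the laws of}\\
\text{$(Q_n,u_n,u'_n)$ and $(Q_n,u_n,v_*)$ tends to $0$.}
\end{array}
\end{equation}
For two vertices $u$, $v$, let $G_n(u,v)$ be the maximum, over the geodesics of $Q_n$ from $u$ to $v$, of $\kappa_n$ times the distance between the geodesic and the boundary.

\begin{lmm}\label{away}
Almost surely, $\limsup_nG_n(u_n,u_n')>0$.
\end{lmm}

\begin{proof}
Consider the geodesic to $v_*$ traced by the successors of the first corner of $u_n$. If $s$ is a limit point of times of these successors, then either $s=U$, or $Z\ge Z_s$ on the arc from $U$ to $s$. In both cases $s\notin\partial$, by fact~(a) and Lemma~\ref{floor}.

The labels $\ell(\rho_i)$ and $\ell(\rho_{i+1})$ are carried by consecutive corners, and $Z_n$ converges uniformly. So, by \eqref{gaps}, every boundary vertex is within rescaled distance $o(1)$ of a root. The times of the corners of roots can accumulate only on $\partial$. If $\liminf_nG_n(u_n,v_*)$ were $0$, we would thus find $s\notin\partial$ and $t\in\partial$ with $D(s,t)=0$, contradicting Lemma~\ref{zero}.

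By Fatou's lemma and \eqref{swap}, for $\delta>0$,
\[
\P\Big(\limsup_nG_n(u_n,u_n')\ge\delta\Big)\ge\limsup_n\P\big(G_n(u_n,u'_n)\ge\delta\big)\ge\P\Big(\liminf_nG_n(u_n,v_*)>\delta\Big).
\]
The right-hand side tends to $1$ as $\delta\to0$.
\end{proof}

\subsection{Identifying the metric}

\begin{thm}\label{ident}
Almost surely, $D=D^*$.
\end{thm}

\begin{proof}
By \eqref{sandwich}, Fubini's theorem and continuity, it suffices to show that $D^*(U,V)\le D(U,V)$ almost surely.

Fix an outcome. By Lemma~\ref{away}, for infinitely many $n$ there is a geodesic from $u_n$ to $u_n'$ whose rescaled distance to the boundary is at least some fixed $\delta>0$. Consider the set of times of all corners of its vertices, and let $\Gamma\subseteq[0,1]$ be a subsequential Hausdorff limit of these sets. Then $\Gamma$ is compact and contains $U$ and $V$. The endpoints of the excursion intervals are dense in $\partial$, and they are limits of times of roots. Hence $D\ge\delta$ on $\Gamma\times\partial$, and $\Gamma\cap\partial=\varnothing$.

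Put $d=D(U,V)$ and $g(s)=D(U,s)$. Since $\Gamma$ is a limit of geodesics,
\[
g(\Gamma)=[0,d]\qquad\text{and}\qquad D(s,t)=|g(s)-g(t)|\quad\text{for }s,t\in\Gamma.
\]
By Lemma~\ref{zero}, the formula
\[
h(g(s))=D^*(U,s),\qquad s\in\Gamma,
\]
defines a function $h$ on $[0,d]$. Its graph is compact, so it is continuous. If $E$ is exact, then $h$ is $1$-Lipschitz on $g(\Gamma\cap E)$, because for $s,t\in\Gamma\cap E$,
\[
|D^*(U,s)-D^*(U,t)|\le D^*(s,t)=D(s,t)=|g(s)-g(t)|.
\]
By Corollary~\ref{cover}, we can therefore partition $[0,d]$ into countably many Borel sets $B_k$ on each of which $h$ is $1$-Lipschitz. As $h(0)=0$ and $h(d)=D^*(U,V)$, the intermediate value theorem gives
\[
D^*(U,V)\le\Leb\big(h([0,d])\big)\le\sum_k\Leb\big(h(B_k)\big)\le\sum_k\Leb(B_k)=D(U,V),
\]
where $\Leb$ is outer Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Match $v_{\lfloor Ns\rfloor}$ with the class of $s$ in $\bd_L$, for $s\in[0,1]$. This correspondence omits only $v_*$, which is at rescaled distance $\kappa_n$ from another vertex. Its distortion tends to $0$, since $D_n\to D^*$ uniformly. So every subsequence has a further subsequence along which $\kappa_nQ_n$ converges in distribution to $\bd_L$, and the theorem follows.
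\end{proof}

By \eqref{tostar}, \eqref{swap} and Theorem~\ref{ident}, we have also shown that
\begin{equation}\label{twopoint}
D^*(U,V)\overset{(d)}{=}Z_U-\min Z.
\end{equation}

\section{Proof of Theorem~\ref{univ}}\label{secuniv}

\subsection{Encoding bipartite maps}

We use the bijections of \cite{BDG04,JS15} in the form given in \cite[Section 2.1]{Mar22}. A \emph{bridge} of length $k$ is an integer sequence $(b_1,\ldots,b_k)$ with $b_k=0$ and $b_i-b_{i-1}\ge-1$, where $b_0=0$. There are $\binom{2k-1}{k}$ of them. In this section, a \emph{labeled forest} is a sequence of $l$ plane trees with integer labels, in which the labels of the roots form a bridge, and so do the labels of the children of each internal vertex, relative to that vertex.

List the vertices as $x_0,\ldots,x_{N-1}$ in depth-first order. Let $k_j$ be the number of children of $x_j$ and $\ell(j)$ its label, and put $C(j)=\sum_{i<j}(k_i-1)$. Join each $x_j$ to its successor, or to $v_*$, as before. Then merge each internal vertex with its last child, and let $v_j$ be the image of $x_j$. Properties \eqref{same}, \eqref{tostar} and \eqref{bounds} still hold, and neither $C$ nor $\ell$ has a step smaller than $-1$.

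This is a bijection onto the pointed bipartite maps of perimeter $2l$ whose root edge points toward $v_*$. The last condition holds for exactly half of the $2l$ rootings along the boundary, so it has no effect on the law of the pointed metric space. The map has $N$ edges. Its vertices other than $v_*$ correspond to the leaves, and its internal faces of degree $2k$ to the vertices with $k$ children.

\begin{known}[{\cite[Sections 2.3--2.4, proved in Sections 4--5]{Mar22}}]\label{degrees}
Consider a sequence of random labeled forests, each uniform given its number $l$ of trees and, for every $k$, its number of vertices with $k$ children. Put $\sigma^2=\sum_jk_j(k_j-1)$. If $l/\sigma\to L$ and $\max_jk_j/\sigma\to0$, then
\[
\Big(\frac1\sigma\,C(N\,\cdot),\ \Big(\frac{3}{2\sigma}\Big)^{1/2}\ell(N\,\cdot)\Big)\xrightarrow{(d)}(X,Z)
\]
for the uniform topology.
\end{known}

\subsection{Face degrees}

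Point $M=M^\sS_{l,n}$ at a uniform vertex $v_*$ and consider its labeled forest. Limits are taken along the sequence in Theorem~\ref{univ}.

\begin{lmm}\label{lln}
In probability, $\sigma^2/n\to\sigma_\sS^2$ and $\max_jk_j/\sqrt n\to0$. Moreover, the proportion of the leaves that have index at most $Ns$ tends to $s$ in probability, uniformly in $s\in[0,1]$.
\end{lmm}

\begin{proof}
Let $\mu(0)=1/z$ and $\mu(k)=\binom{2k-1}{k}q_kz^{k-1}$ for $k\ge1$. By regular criticality, $\mu$ is a probability distribution with moments of all orders. Its mean is $f_q(z)+zf_q'(z)=1$ and its variance is $2zf_q'(z)+z^2f_q''(z)=\sigma_\sE^2$. Let $A=\{0\}$, $\{0,1,\ldots\}$ or $\{1,2,\ldots\}$ according as $\sS=\sV$, $\sE$ or $\sF$, so that $\sigma_\sS^2=\sigma_\sE^2/\mu(A)$.

Under a probability $P$, let $k_0,k_1,\ldots$ be independent with law $\mu$. Let $N$ be the hitting time of $-l$ by the walk $C$, so that $k_0,\ldots,k_{N-1}$ code a forest of $l$ trees. Put $Y_l=\#\{j<N:k_j\in A\}$. Since $\prod_{j<N}z^{k_j-1}=z^{-l}$, the unlabeled forest of $(M,v_*)$ has a density with respect to the law of this forest proportional to
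\begin{equation}\label{density}
\mathbf 1_{\{Y_l=n\}}\big/(1+\text{number of leaves}).
\end{equation}

Under $P$, the variable $Y_l$ is a sum of $l$ independent copies of $Y_1$. By Donsker's theorem and the law of large numbers, $Y_l/l^2$ converges to a positive stable law of index $1/2$. Now $n/l^2$ has a positive finite limit, and $n$ lies in the lattice supporting $Y_l$ because $P(Y_l=n)>0$. Gnedenko's local limit theorem \cite[Theorem 8.4.1]{BGT} thus gives $P(Y_l=n)\ge c/n$ for some $c>0$.

Let $\mathcal G$ be the event that
\[
\Big|\sum_{j<m}\varphi(k_j)-m\sum_k\varphi(k)\mu(k)\Big|\le\max(m,n)^{3/4}
\]
for all $m\ge1$ and each of the functions $\varphi(k)=\mathbf 1_A(k)$, $\mathbf 1_{\{0\}}(k)$, $k(k-1)$, $k^3$. For every $p\ge2$, the $p$-th moment of the left-hand side is $O(m^{p/2})$. Hence $P(\mathcal G^c)$ decays faster than any power of $n$.

On $\mathcal G\cap\{Y_l=n\}$, we have $N\sim n/\mu(A)$, $\sigma^2\sim\sigma_\sE^2N$ and $\max_{j<N}k_j=O(n^{1/3})$. On the same event, the number of leaves of index at most $Ns$ is $\mu(0)Ns+O(n^{3/4})$, and \eqref{density} is at least $c'/n$ for some $c'>0$. As \eqref{density} is always at most $1$, the probability of $\mathcal G^c$ after reweighting is $O(n^2P(\mathcal G^c))$, which tends to $0$.
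\end{proof}

\subsection{Re-rooting}

Given its numbers of vertices with $k$ children, $k\ge0$, the labeled forest of $(M,v_*)$ is uniform. By Lemma~\ref{lln} and Theorem~\ref{degrees},
\[
\Big(\frac{C(N\,\cdot)}{\sigma_\sS\sqrt n},\ \Big(\frac{9}{4\sigma_\sS^2\,n}\Big)^{1/4}\ell(N\,\cdot)\Big)\xrightarrow{(d)}(X,Z).
\]
The proof of Lemma~\ref{tight} now applies unchanged. Along subsequences, the rescaled distance functions of $M$ converge, jointly with this pair, to a continuous pseudo-metric $D'\le D^*$.

Use $U$ and $V$ to select two independent uniform leaves by their depth-first ranks. By Lemma~\ref{lln}, their times tend to $U$ and $V$ in probability. They give two independent uniform vertices of $M$ other than $v_*$, and the number of vertices tends to infinity in probability. So the analog of \eqref{swap} holds. With \eqref{tostar} and \eqref{twopoint}, it yields
\[
D'(U,V)\overset{(d)}{=}Z_U-\min Z\overset{(d)}{=}D^*(U,V).
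\]
Two ordered random variables with the same law are almost surely equal. Thus $D'(U,V)=D^*(U,V)$ almost surely, and $D'=D^*$ by Fubini's theorem and continuity. The Gromov--Hausdorff convergence follows as in the proof of Theorem~\ref{main}.\qed

\end{document}
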